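\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{{\mathcal A}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tK}{\widetilde K}
\newcommand{\tN}{\widetilde N}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}
\title{Derivations of shifted Linial arrangements and a counterexample
to a conjecture of Abe, Faenzi and Vall\`es}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Abe, Faenzi and Vall\`es conjectured that the derivation module of the
deformation $[-j,j+k]$ of a Weyl arrangement of rank $\ell$ has projective
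dimension $\min(\ell-1,k-1)$. We show that this is false for $F_4$, $k=2$ and
every $j$. Using the primitive derivation, we find all graded Betti numbers of
the module and of its dual for $k=2$, for every root system and every $j$.
It follows that $F_4$ is the only exception when $k=2$, and that the conjectured
shift and dual shift properties of the Betti numbers hold for $k=2$ without
exception.
\end{abstract}

\section{The setup and the main result}

Fix a Euclidean space $(V,I)$ and an irreducible reduced crystallographic root
system $\Phi\subset V^*$ of rank $\ell=\dim V\ge2$, with positive roots $\Phi^+$.
Let $W$ be the Weyl group and $h$ the Coxeter number, and put
$n:=|\Phi^+|=\ell h/2$. The vector which corresponds to $\lambda\in V^*$ under
$I$ is written $\lambda^*$. Let $S=\R[V]$ and let $K$ be its field of fractions.
We identify $\Der_S$ with $S\otimes V$ and $\Der_K$ with $K\otimes V$, where $V$
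has degree zero. For $\xi,\eta\in\Der_K$, the derivation $\nabla_\xi\eta$ is
obtained by applying $\xi$ to the coefficients of $\eta$.

Choose basic invariants $P_1,\dots,P_\ell$ with $\deg P_\ell=h$. Let
$D=\partial/\partial P_\ell$ be the {\bf primitive derivation} and $E$ the Euler
derivation. By K.~Saito \cite{sai}, $\nabla_D$ can be inverted along the Hodge
filtration. Hence $\nabla_D^{-b}E$ is defined for every $b\in\Z$. It is
$W$-invariant and homogeneous of degree $bh+1$, so the map
\[
\Xi_b:\Der_K\longrightarrow\Der_K,\qquad \Xi_b(\xi):=\nabla_\xi\nabla_D^{-b}E,
\]
is $K$-linear, $W$-equivariant and homogeneous of degree $bh$. Our starting point
is the following result of Yoshinaga and Terao.

\begin{theorem}\label{known}
{\rm (\cite[Theorem 6]{yos1}, \cite[Theorem 1.2]{ter2})} Let $b\ge0$. Then

(1) $\Xi_b(\Der_S)=\{\theta\in\Der_S\mid\theta(\alpha)\in\alpha^{2b}S
\text{ for all }\alpha\in\Phi^+\}$,

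(2) $I(\Xi_b(\xi),\Xi_{-b}(\eta))=(-1)^bI(\xi,\eta)$ for all $\xi,\eta\in\Der_K$.
\end{theorem}

Part (2) restates Terao's comparison of the bases of \cite{ter1} and \cite{yos1}.
In orthonormal coordinates $X_i$, put $J=[\partial D^b(X_j)/\partial X_i]_{ij}$.
The comparison says that $\Xi_b$ has the matrix $(-1)^bJ^{-1}$, and $\Xi_{-b}$
has the matrix $J^T$ by definition.

Let $\tS=S[z]$. For integers $p\le q$, let $\A^{[p,q]}$ be the arrangement of
the affine hyperplanes $\alpha=i$ with $\alpha\in\Phi^+$, $i\in\Z$ and
$p\le i\le q$. Define
\[
\sD^{[p,q]}:=\Bigl\{\theta\in\tS\otimes V\Bigm|
\theta(\alpha)\in\prod_{i=p}^q(\alpha-iz)\,\tS\text{ for all }\alpha\in\Phi^+\Bigr\}.
\]
This is the usual module $D_0$ of the cone over $\A^{[p,q]}$: it is a complement
to the Euler derivation in the module of logarithmic derivations. Yoshinaga
\cite{yos2} proved that $\sD^{[-b,b]}$ and $\sD^{[1-b,b]}$ are free, the latter
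with all exponents equal to $bh$. For other intervals he raised the shift and
dual shift problems \cite{yos3}. Abe, Faenzi and Vall\`es showed that the
isomorphisms asked for there need not exist, and proposed the following.

\begin{conjecture}\label{conj}
{\rm (\cite[Conjecture 1]{afv})} Let $k\ge1$, $j\ge0$ and $M=\sD^{[-j,j+k]}$.

(i) $M$ and $\sD^{[-j-1,j+k+1]}(h)$ have the same graded Betti numbers.

(ii) $M$ and $M^*(-h(k+2j+1))$ have the same graded Betti numbers.

(iii) The projective dimension of $M$ is $\min(\ell-1,k-1)$.

(iv) If $\Phi$ is of type $A$, then $M$ has a linear resolution.
\end{conjecture}

They proved it for $A_2$. Recently Abe and Faenzi \cite{af} proved (iii) for
$k=2$ and simply laced $\Phi$, and gave explicit resolutions in types $A_3$
and $B_2$.

We treat $k=2$, the first case which is not free, for all $\Phi$. Put
\[
M_b:=\sD^{[2-b,b]}\quad(b\ge1),\qquad
M_b:=M_{1-b}^*\quad(b\le0).
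\]
Here duals are embedded in $\tK\otimes V$ by means of $I$, where $\tK=K(z)$.
Thus $b=j+2$ in Conjecture \ref{conj}, while $M_1$ and $M_0$ are the modules of
derivations and of $1$-forms of the {\bf Linial arrangement} $\A^{[1,1]}$.

A {\bf string} is the intersection of $\Phi^+$ with an affine line of $V^*$,
provided that it has at least three elements. For $\gamma\in\Phi^+$ and for a
string $X=\{\gamma_1,\dots,\gamma_r\}$, define
\[
\eta_\gamma:=\frac{\gamma^*}{\gamma},\qquad
\omega_X:=\frac{\gamma_2\gamma_1^*-\gamma_1\gamma_2^*}{\gamma_1\cdots\gamma_r}.
\]
Renumbering $X$ multiplies $\omega_X$ by a nonzero constant. Let
$N\subset\Der_K$ be the $S$-module generated by all $\eta_\gamma$ and all
$\omega_X$.

\begin{theorem}\label{main1}
For every $b\in\Z$, the substitution $z=0$ induces an isomorphism
\[
M_b/zM_b\ \simeq\ \Xi_b(N)=\{\nabla_\xi\nabla_D^{-b}E\mid\xi\in N\}
\ \simeq\ N(-bh).
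\]
\end{theorem}

In other words, for $k=2$ both the shift isomorphism and the dual shift
isomorphism exist on the hyperplane at infinity.

\begin{theorem}\label{main2}
For every $b\in\Z$, the minimal free resolution of $M_b(bh)$ is
\[
0\to\tS^{\,u}\to\tS(1)^{g}\oplus\tS^{\,v}\to
\tS(3)^{s_4}\oplus\tS(2)^{s_3}\oplus\tS(1)^{c}\to M_b(bh)\to0
\]
with the following multiplicities:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc|c}
\Phi&s_4&s_3&c&g&v&u\\ \hline
A_\ell,\,D_\ell,\,E_\ell&0&0&n&0&n-\ell&0\\
B_\ell&0&\binom{\ell}{2}&\ell&0&\binom{\ell}{2}&0\\
C_\ell&0&\binom{\ell}{2}&\binom{\ell}{2}+1&\binom{\ell-1}{2}&\binom{\ell}{2}&0\\
F_4&0&18&4&16&4&2\\
G_2&1&1&1&0&1&0
\end{array}
\]
Consequently, for $k=2$ and every $j$, parts (i) and (ii) of Conjecture
\ref{conj} hold for all $\Phi$, and part (iii) holds if and only if $\Phi$ is not
of type $F_4$.
\end{theorem}

For example, the cone over $\A^{[0,2]}$ in type $F_4$ has $73$ hyperplanes, and
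$\sD^{[0,2]}$ has the minimal resolution
\[
0\to\tS(-24)^2\to\tS(-23)^{16}\oplus\tS(-24)^4\to\tS(-22)^{18}\oplus\tS(-23)^4.
\]
Its length is two, whereas the conjecture predicts one. The proof shows the
reason: the eighteen linear relations carried by the strings of $F_4$ are
linearly dependent. We make no claim about $k\ge3$.

Let us indicate the origin of the other tools. Abe and Yoshinaga \cite{ay} used
$\Xi_b$ to pass from logarithmic forms to multiderivations. Their result
describes a free module which contains $M_b/zM_b$ for $b\ge1$, and our task is to
locate this submodule. Negative multiplicities are taken from Abe \cite{abe}.
The resolution of $L_Y$ below is Dolgachev's \cite{dol}, and the map $\rho$ comes
from the theory of formal arrangements \cite{bt}. The operator in the proof of
Lemma \ref{reflect} (1) is that of the graded Hecke algebra \cite{lus}. Suyama
\cite{suy} has applied it to Shi arrangements, where the action of simple
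reflections on bases was studied earlier by Abe and Terao \cite{at}.

\section{Proof}

We first treat $b=0$. Then we lift the generators of $\Xi_b(N)$ to $M_b$, and
finally we show that the lifts generate.

Write $H_{\alpha,i}$ for the hyperplane $\alpha=iz$ in $V\oplus\R$, where
$\alpha\in\Phi^+$ and $i\in\Z$. A {\bf multiplicity} is a finitely supported
$\Z$-valued function $\mu$ on the set of these hyperplanes. A hyperplane is
identified with its indicator function. Let $\sD(\mu)$ be the set of
$\theta\in\tK\otimes V$ which have poles only along the $H_{\alpha,i}$ and
satisfy, for each $H=H_{\alpha,i}$,
\[
{\rm ord}_H\,\theta(\alpha)\ge\mu(H),\qquad
{\rm ord}_H\,\theta(\lambda)\ge0\quad(\lambda\in V^*,\ \lambda\perp\alpha).
\]
These are conditions at primes of height one. Hence $\sD(\mu)$ is a finitely
generated graded reflexive $\tS$-module with dual $\sD(-\mu)$. We have
$\sD(\mu)\subset\sD(\mu')$ if $\mu\ge\mu'$, and
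\begin{equation}\label{mult}
(\alpha-iz)\,\sD(\mu-H_{\alpha,i})\subset\sD(\mu).
\end{equation}
The substitution $z=0$ is defined on $\sD(\mu)$, and its kernel is $z\sD(\mu)$.

Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or
false. For every $b\in\Z$ we have $M_b=\sD(\mu)$ with
$\mu(H_{\alpha,i})=[i\le b]-[i\le1-b]$. Indeed this is clear for $b\ge1$, and
$\mu$ changes sign when $b$ is replaced by $1-b$.

\begin{lemma}\label{depth}
Let $B\subset B'$ be finitely generated torsion-free modules over a polynomial
ring. Suppose that $B_\fp=B'_\fp$ or ${\rm depth}\,B_\fp\ge2$ for every prime
$\fp$. Then $B=B'$.
\end{lemma}

\begin{proof}
Otherwise let $\fp$ be minimal in the support of $Q=B'/B$. Then $Q_\fp$ has
finite length, so ${\rm Ext}^1(Q_\fp,B_\fp)=0$. Hence the nonzero torsion module
$Q_\fp$ is a direct summand of $B'_\fp$, which is absurd.
\end{proof}

For $Y\subset\Phi^+$ let $R(Y)\subset\R^Y$ be the space of linear relations among
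the roots in $Y$. In all direct sums below $X$ runs over the strings. Let
\[
\rho:\bigoplus_XR(X)\longrightarrow R(\Phi^+)
\]
be the sum of the inclusions. Let $\Gamma$ be the bipartite graph whose vertices
are the positive roots and the strings, with an edge joining $\gamma$ to $X$
whenever $\gamma\in X$.

\begin{lemma}\label{strings}
Every string has three or four elements. In the table of Theorem \ref{main2},
$s_r$ is the number of strings with $r$ elements, and
\[
c=\dim H_0(\Gamma),\quad g=\dim H_1(\Gamma),\quad
v=\dim{\rm coker}\,\rho,\quad u=\dim\ker\rho.
\]
\end{lemma}

\begin{proof}
We use the coordinates of \cite{bou}. A line meets a sphere in at most two
points, so a string spans a subsystem of type $B_2$ or $G_2$. In particular a
simply laced system has no strings. In types $B$, $C$ and $F$, a string consists
of two orthogonal long positive roots and their midpoint.

In type $B_\ell$ the strings are $\{e_i-e_j,e_i,e_i+e_j\}$ with $i<j$, and
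$\Gamma$ is a union of $\ell$ trees. In type $C_\ell$ they are
$\{2e_j,e_i+e_j,2e_i\}$ with $i<j$. Then $\Gamma$ is homotopy equivalent to the
complete graph on $\ell$ vertices together with $\binom{\ell}{2}$ isolated
points. In both cases $e_i+e_j$ lies in only one string, so $\rho$ is injective.

In type $G_2$ let $\alpha$ and $\beta$ be the short and the long simple root.
The strings are
\begin{equation}\label{g2}
X_1=\{\beta,\alpha+\beta,2\alpha+\beta,3\alpha+\beta\},\qquad
X_2=\{\alpha,2\alpha+\beta,3\alpha+2\beta\}.
\end{equation}
They cover $\Phi^+$ and share one root. So $\Gamma$ is a tree and $\rho$ is
injective.

In type $F_4$ the positive roots are $e_i$, $e_i\pm e_j$ $(i<j)$ and
$\frac12(e_1\pm e_2\pm e_3\pm e_4)$. There are the six strings of $B_4$. There
are twelve more, with ends $e_1\pm e_i$ and $e_j\pm e_m$, where
$\{i,j,m\}=\{2,3,4\}$, $j<m$, and the signs are independent. The three roots
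$e_4$ and $\frac12(e_1-e_2-e_3\pm e_4)$ lie in no string. The other $21$ roots
are connected to $e_1$ in $\Gamma$. As $\Gamma$ has $42$ vertices and $54$ edges,
we get $c=4$ and $g=16$.

The rank of $\rho$ is $21-\dim U$, where $U$ is the space of functions on these
$21$ roots which are affine on each string. The roots
\[
e_1,\quad e_1+e_2,\quad e_1+e_3,\quad e_1+e_4,\quad e_2+e_3
\]
are affinely independent, so the affine functions on $V^*$ give $\dim U\ge5$.
Suppose that $f\in U$ vanishes at these five roots. Then $f(e_1-e_i)=0$ for
$i=2,3,4$. For either sign, the root $\frac12(e_1+e_2+e_3\pm e_4)$ is the
midpoint of three strings, ending at $e_2+e_3$, $e_2\pm e_4$ and $e_3\pm e_4$
respectively. Hence $f(e_2\pm e_4)=f(e_3\pm e_4)=0$. The root
$\frac12(e_1+e_2-e_3+e_4)$ is the midpoint of strings ending at $e_2+e_4$ and at
$e_2-e_3$, so $f(e_2-e_3)=0$. Thus $f$ vanishes at all long roots, and $f=0$.
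Therefore $\rho$ has rank $16$, which gives $u=18-16$ and $v=20-16$.
\end{proof}

\begin{proposition}\label{linial}
Theorems \ref{main1} and \ref{main2} describe $M_0$ correctly. Moreover
${\rm depth}\,N_\fq\ge2$ for every prime $\fq\subset S$ of height at least three.
\end{proposition}

\begin{proof}
Put $\tilde\gamma=\gamma-z$. Define $\tilde\eta_\gamma$ and $\tilde\omega_X$ by
replacing each linear form $\gamma$ by $\tilde\gamma$ in $\eta_\gamma$ and
$\omega_X$, leaving the vectors $\gamma^*$ unchanged. For a string
$X=\{\gamma_1,\dots,\gamma_r\}$, the forms $\tilde\gamma_i$ satisfy the same
linear relations as the $\gamma_i$. Hence
\begin{equation}\label{diff}
\tilde\eta_{\gamma_i}-\tilde\eta_{\gamma_j}
=c_{ij}\Bigl(\prod_{m\ne i,j}\tilde\gamma_m\Bigr)\tilde\omega_X
\qquad(i\ne j)
\end{equation}
with nonzero constants $c_{ij}$. Clearly $\tilde\eta_\gamma\in M_0$, and
localizing (\ref{diff}) at $(\tilde\gamma_i)$ shows that $\tilde\omega_X\in M_0$.
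Let $\tN\subset M_0$ be the submodule generated by all these elements. It
contains $\tS\otimes V$.

For $Y\subset\Phi^+$ put $L_Y=\sum_{\gamma\in Y}\tS\tilde\eta_\gamma$, and let
$L=L_{\Phi^+}$. In a relation $\sum f_\gamma\tilde\eta_\gamma=0$, each $f_\gamma$
is divisible by $\tilde\gamma$. So we have an exact sequence
\begin{equation}\label{steiner}
0\to\tS\otimes R(Y)\to\tS(1)^Y\to L_Y\to0,
\end{equation}
whose first map is $(a_\gamma)\mapsto(\tilde\gamma a_\gamma)$. Let $F_X$ be the
free module with basis $\tilde\omega_X,\tilde\eta_{\gamma_1}$. It contains $L_X$
by (\ref{diff}). We claim that
\begin{equation}\label{glue}
0\to\bigoplus_XL_X\to L\oplus\bigoplus_XF_X\to\tN\to0
\end{equation}
is exact, or equivalently that $\bigoplus_XF_X/L_X\to\tN/L$ is injective.

By (\ref{diff}), $F_X/L_X$ is obtained by extension of scalars from a graded
module of finite length over $\R[\tilde\gamma_1,\tilde\gamma_2]$. So its only
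associated prime is $\fp_X=(\tilde\gamma_1,\tilde\gamma_2)$. A form
$\tilde\gamma$ lies in $\fp_X$ if and only if $\gamma\in X$. Hence the primes
$\fp_X$ are distinct, and it suffices to prove $F_X\cap L=L_X$ after localizing
at $\fp_X$. There we have $L=L_X\oplus(\tS\otimes X^\perp)$, where
$X^\perp\subset V$ is the common kernel of the roots in $X$. Since $F_X$ is
orthogonal to $X^\perp$, the claim follows.

The mapping cone obtained from (\ref{steiner}) and (\ref{glue}) is a free
resolution of $\tN$:
\[
0\to\tS\otimes\bigoplus_XR(X)\xrightarrow{d_2}
(\tS\otimes R(\Phi^+))\oplus\bigoplus_X\tS(1)^X\xrightarrow{d_1}
\tS(1)^{\Phi^+}\oplus\bigoplus_XF_X.
\]
Up to signs, the components of $d_2$ are $\rho$ and the first maps of
(\ref{steiner}) for the strings. Reduce this complex modulo the homogeneous
maximal ideal. Then $d_2$ becomes $\rho$. By (\ref{diff}), all
$\tilde\eta_\gamma$ with $\gamma\in X$ have the same class in the reduction of
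$F_X$. So $d_1$ vanishes on $R(\Phi^+)$ and becomes the boundary map of $\Gamma$
in degree $-1$. The classes of the $\tilde\omega_X$ survive, in degrees $1-|X|$.
By Lemma \ref{strings}, $\tN$ has the Betti numbers stated in Theorem \ref{main2}.

Now let $\fp\subset\tS$ be a prime and put
$Y=\{\gamma\in\Phi^+\mid\tilde\gamma\in\fp\}$. We show that
\begin{equation}\label{localpd}
{\rm pd}\,\tN_\fp\le1\quad
\text{unless $\Phi$ is of type $F_4$ and $Y$ spans $V^*$.}
\end{equation}
Over the residue field of $\fp$, an element of $\ker d_2$ is a family of relations
$a_X$, each supported on $X\cap Y$, whose sum is zero. If $a_X\neq0$, then $X$ is
a string of the root system $\Phi'=\Phi\cap\R Y$. Outside the excluded case
$\Phi'$ has no component of type $F_4$, so its map $\rho$ is injective by Lemma
\ref{strings}. Thus all $a_X$ vanish, and $d_2$ is split injective at $\fp$. This
proves (\ref{localpd}).

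By (\ref{diff}), $\tN_\fp$ is generated by $V$, the $\tilde\eta_\gamma$ with
$\gamma\in Y$, and the $\tilde\omega_X$ with $X\subset Y$. If
${\rm ht}\,\fp\le1$, this shows that $\tN_\fp=(M_0)_\fp$. If ${\rm ht}\,\fp=2$,
then either $|Y|\le2$ or $Y$ is a string. Accordingly $\tN_\fp$ is the
localization of $L_Y\oplus(\tS\otimes Y^\perp)$ or of
$F_Y\oplus(\tS\otimes Y^\perp)$, and it is free. If ${\rm ht}\,\fp\ge3$, then
${\rm depth}\,\tN_\fp\ge2$ by (\ref{localpd}) and the Auslander--Buchsbaum
formula, because in the excluded case ${\rm ht}\,\fp\ge4$ and
${\rm pd}\,\tN_\fp\le2$. Lemma \ref{depth} gives $\tN=M_0$. Hence
$M_0/zM_0\simeq N$.

Finally let $\fp=(\fq,z)$, so that ${\rm pd}\,N_\fq={\rm pd}\,\tN_\fp$. In the
excluded case of (\ref{localpd}), $\fq$ contains $Y$ and has height four. So
${\rm depth}\,N_\fq\ge2$ in every case.
\end{proof}

From now on $b\in\Z$ is fixed. For $\theta\in\sD(\mu)$ put
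\[
\pi(\theta):=\Xi_b^{-1}(\theta|_{z=0})\in\Der_K.
\]
Here $\Xi_b$ is invertible by Theorem \ref{known} (2). For
$\Sigma\subset\Phi^+$ define
\[
\mu_\Sigma(H_{\alpha,i}):=
\begin{cases}[i\le b]-[i\le1-b]&\text{if }\alpha\in\Sigma,\\
[i\le b]-[i\le-b]&\text{if }\alpha\notin\Sigma,\end{cases}
\qquad\Pi(\Sigma):=\pi(\sD(\mu_\Sigma)).
\]
The $S$-module $\Pi(\Sigma)$ increases with $\Sigma$, and $\Pi(\Phi^+)=\pi(M_b)$.

\begin{lemma}\label{shi}
$\Pi(\emptyset)=\Der_S$.
\end{lemma}

\begin{proof}
The case $b=0$ is trivial. Let $b>0$. By \cite{yos2},
$\sD(\mu_\emptyset)=\sD^{[1-b,b]}$ has a basis of $\ell$ elements of degree $bh$.
Their restrictions to $z=0$ are linearly independent, and they lie in $\Xi_b(V)$
by Theorem \ref{known} (1). So they form a basis of $\Xi_b(V)$. Replacing $b$ by
$-b$ changes the sign of $\mu_\emptyset$, and thus replaces the module by its
dual. By Theorem \ref{known} (2), the dual basis restricts to a basis of
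$\Xi_{-b}(V)$.
\end{proof}

The affine Weyl group acts linearly on $V\oplus\R$ and fixes $z$. So it acts on
$\tK\otimes V$, and $w\sD(\mu)=\sD(w\mu)$. For $a=\alpha-iz$ let $s_a$ be its
reflection in $H_{\alpha,i}$, and put
\[
\Delta_a\theta:=(\theta-s_a\theta)/a.
\]
Since $\Xi_b$ is $K$-linear and $W$-equivariant, we have
\begin{equation}\label{equiv}
\pi(s_a\theta)=s_\alpha\pi(\theta),\qquad
\pi(\Delta_a\theta)=\Delta_\alpha\pi(\theta).
\end{equation}

\begin{lemma}\label{divided}
Let $a=\alpha-iz$. If $s_a\mu=\mu$ and $\mu(H_{\alpha,i})$ is odd, then
$\Delta_a\sD(\mu)\subset\sD(\mu)$.
\end{lemma}

\begin{proof}
For $\theta\in\sD(\mu)$, the element $\theta'=\theta-s_a\theta$ lies in
$\sD(\mu)$ and satisfies $s_a\theta'=-\theta'$. Only the conditions along
$H=H_{\alpha,i}$ are affected when we divide it by $a$. The function
$\theta'(\alpha)$ is $s_a$-invariant. Its order along $H$ is therefore even, and
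so at least $\mu(H)+1$. For $\lambda\perp\alpha$, the function $\theta'(\lambda)$
is anti-invariant and regular along $H$, so it vanishes there.
\end{proof}

\begin{lemma}\label{seed}
Let $x\in V$ satisfy $0\le\alpha(x)\le2$ for all $\alpha\in\Phi^+$. Put
\[
\Phi_x=\{\alpha\in\Phi\mid\alpha(x)\in\Z\},\qquad
\Sigma=\{\alpha\in\Phi^+\mid\alpha(x)\ge1\},
\]
and $X=\{\alpha\in\Phi^+\mid\alpha(x)=1\}$.

(1) If $X=\{\gamma\}$ and $\Phi_x=\{\pm\gamma\}$, then $\eta_\gamma\in\Pi(\Sigma)$.

(2) If $X$ is a string and $\Phi_x$ has rank two, then $\omega_X\in\Pi(\Sigma)$.
\end{lemma}

\begin{proof}
For $y\in V$ define a multiplicity by
\[
\nu_y(H_{\alpha,i})=[i<\alpha(y)+b]-[i\le\alpha(y)-b].
\]
This number depends only on $|i-\alpha(y)|$, and it is $\pm1$ when $\alpha(y)=i$.
In particular $w\nu_y=\nu_{wy}$ for $w$ in the affine Weyl group. If $y$ lies in
the open fundamental alcove, then $\nu_y=\mu_\emptyset$. By Lemma \ref{shi} and
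(\ref{equiv}), $\pi(\sD(\nu_y))=\Der_S$ for $y$ in any open alcove. If such a $y$
is close to $x$, then $\nu_y\ge\nu_x$. Hence $B:=\pi(\sD(\nu_x))$ contains
$\Der_S$. By Lemma \ref{divided} and (\ref{equiv}), $B$ is stable under
$\Delta_\alpha$ for all $\alpha\in\Phi_x\cap\Phi^+$.

In case (1) we get $2\eta_\gamma=\Delta_\gamma\gamma^*\in B$. In case (2) let
$W_x$ be the Weyl group of $\Phi_x$, and let $Q$ be the product of its positive
roots. The operator $Q^{-1}\sum_{w\in W_x}\det(w)\,w$ is a product of operators
$\Delta_\alpha$, taken along a reduced word for the longest element \cite{dem}.
The numerator $\xi$ of $\omega_X$ satisfies $w\xi=\det(w)\xi$ for $w\in W_x$.
Therefore $\xi/Q\in B$.

A comparison of the definitions, one root at a time, gives
\[
\nu_x+\sum_{\alpha(x)=0}H_{\alpha,b}+\sum_{\alpha(x)=2}H_{\alpha,2-b}
\ \ge\ \mu_\Sigma,
\]
where $\alpha$ runs over $\Phi^+$. Let $Q'$ be the product of the roots which
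occur in these two sums. Then $Q'B\subset\Pi(\Sigma)$ by (\ref{mult}). In case
(1) we have $Q'=1$, and in case (2) we have $Q'\xi/Q=\omega_X$.
\end{proof}

\begin{lemma}\label{reflect}
Let $\alpha$ be a simple root, $\xi\in\Pi(\Sigma)$, and
$\Sigma'=(\Sigma\cup s_\alpha\Sigma)\cap\Phi^+$.

(1) If $\alpha\notin\Sigma$, then $s_\alpha\xi\in\Pi(\Sigma')$.

(2) If $\alpha\in\Sigma$, then $\alpha\cdot s_\alpha\xi\in\Pi(\Sigma')$.
\end{lemma}

\begin{proof}
Write $\xi=\pi(\theta)$ with $\theta\in\sD(\mu_\Sigma)\subset\sD(\mu_{\Sigma'})$.
Put $\mu=\mu_{\Sigma'}-H_{\alpha,b}$ in case (1), and
$\mu=\mu_{\Sigma'}-H_{\alpha,b}-H_{\alpha,b-1}$ in case (2). Then
\[
\mu(H_{\alpha,i})=[i\le m-1]-[i\le-m]
\]
with $m=b$ and $m=b-1$ respectively. This is an even function of $i$ with value
$\pm1$ at $i=0$. Also $\Sigma'\setminus\{\alpha\}$ is stable under $s_\alpha$. So
$s_\alpha\mu=\mu$, and $\Delta_\alpha\theta\in\sD(\mu)$ by Lemma \ref{divided}.
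By (\ref{mult}), $\sD(\mu_{\Sigma'})$ contains
\[
\theta-(\alpha-bz)\Delta_\alpha\theta,\quad\text{respectively}\quad
\alpha\theta-(\alpha-bz)(\alpha-(b-1)z)\Delta_\alpha\theta.
\]
The images of these elements under $\pi$ are $s_\alpha\xi$ and
$\alpha\cdot s_\alpha\xi$.
\end{proof}

Order the roots as usual: $\delta\ge\gamma$ means that $\delta-\gamma$ is a
nonnegative combination of simple roots. For $\gamma\in\Phi^+$ let $J(\gamma)$ be
the set of roots $\delta\ge\gamma$ which have the same length as $\gamma$. We
write $(\ ,\ )$ for the inner product on $V^*$.

\begin{lemma}\label{filter}
Let $\gamma\in\Phi^+$, and let $\alpha$ be a simple root with
$(\gamma,\alpha)\le0$. Put $\gamma'=s_\alpha\gamma$. Then $\alpha\notin J(\gamma')$
and $J(\gamma')\cup s_\alpha J(\gamma')\subset J(\gamma)$.
\end{lemma}

\begin{proof}
We have $\gamma'\ge\gamma$ and $\gamma'\ne\alpha$. So it remains to prove
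$s_\alpha\delta\ge\gamma$ for $\delta\in J(\gamma')$. With
$\lambda=\delta-\gamma'\ge0$, this means
$\lambda-\lambda(\alpha^\vee)\alpha\ge0$. Put
$d=\max(1,|\gamma|^2/|\alpha|^2)$. A root other than $\pm\alpha$ of length
$|\gamma|$ takes one of the values $0,\pm d$ on $\alpha^\vee$, and its coefficient
of $\alpha$ is divisible by $d$. Since $\gamma'(\alpha^\vee)\ge0$, we get
$\lambda(\alpha^\vee)\le d$. If $\lambda(\alpha^\vee)>0$, then the coefficient of
$\alpha$ in $\lambda$ is positive, and hence at least $d$.
\end{proof}

\begin{proposition}\label{lift}
$N\subset\pi(M_b)$.
\end{proposition}

\begin{proof}
(a) We show that $\eta_\gamma\in\Pi(J(\gamma))$ for every long positive root
$\gamma$, by descending induction on the height. For the highest root, apply
Lemma \ref{seed} (1) to a relatively interior point of the wall $\gamma=1$ of the
fundamental alcove. For any other $\gamma$ there is a simple root $\alpha$ with
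$(\gamma,\alpha)<0$. Since $\eta_\gamma=s_\alpha\eta_{s_\alpha\gamma}$, Lemmas
\ref{filter} and \ref{reflect} (1) complete the induction. This settles the
simply laced case.

(b) Let $\Phi$ be of type $G_2$, with the notation of (\ref{g2}). Lemma
\ref{seed} (2) with $\alpha(x)=0$ and $\beta(x)=1$ gives
$\omega_{X_1}\in\Pi(\Phi^+)$. We have $s_\beta X_1=X_2\cup\{-\beta\}$, so
$\beta\cdot s_\beta\omega_{X_1}$ is a nonzero constant multiple of
$\omega_{X_2}$. It lies in $\Pi(\Phi^+)$ by Lemma \ref{reflect} (2). Every short
positive root shares a string with a long root. So the remaining $\eta_\gamma$
are obtained from (a) and from (\ref{diff}) with $z=0$.

(c) From now on $\Phi$ is of type $B$, $C$ or $F$. Write a string as
\[
X=\{\gamma,\ \sigma=\gamma+\tau,\ \beta=\gamma+2\tau\},
\]
where $\tau$ is a short positive root. Then $\gamma$ and $\beta$ are long, and
$(\sigma,\tau)=0$. We show that
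\begin{equation}\label{stringlift}
\omega_X\in\Pi(J(\gamma)\cup J(\sigma))
\end{equation}
by descending induction on the sum of the heights of $\gamma$ and $\sigma$.

Let $\alpha$ be a simple root. Since $\beta\neq\alpha$, we have
$|(\beta,\alpha)|\le|(\gamma,\alpha)|$ whenever $(\gamma,\alpha)\ne0$. As
$2\sigma=\beta+\gamma$, the numbers $(\gamma,\alpha)$ and $(\sigma,\alpha)$ cannot
have strictly opposite signs. Suppose that one of them is negative for some
$\alpha\ne\tau$. Then both are nonpositive, and $s_\alpha X$ is a string with
lowest root $s_\alpha\gamma$ and midpoint $s_\alpha\sigma$. The induction
hypothesis applies to it, and (\ref{stringlift}) follows from Lemmas \ref{filter}
and \ref{reflect} (1).

Suppose that there is no such $\alpha$. Then $\sigma$ is dominant, so it is the
highest short root. Since $\gamma<\beta$, the root $\gamma$ is not dominant, and
so $\tau$ is simple. This leaves one string in each type:
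\[
\begin{array}{lll}
B_\ell,\,F_4:&X=\{e_1-e_\ell,\,e_1,\,e_1+e_\ell\},&x=(1,t_2,\dots,t_{\ell-1},0),\\[2pt]
C_\ell:&X=\{2e_2,\,e_1+e_2,\,2e_1\},&x=(\frac12,\frac12,t_3,\dots,t_\ell).
\end{array}
\]
Here the $t_i$ are small, positive and strictly decreasing. Lemma \ref{seed} (2)
applies to the point $x$, with $\Phi_x$ of type $B_2$. We have
$\Sigma=X\cup\{e_1+e_i\mid1<i<\ell\}$ in the first line and $\Sigma=X$ in the
second. In both cases $\Sigma\subset J(\gamma)\cup J(\sigma)$, which proves
(\ref{stringlift}).

(d) Let $\Lambda$ be the set of long positive roots. We show that
$\eta_\sigma\in\Pi(\Lambda\cup J(\sigma))$ for every short positive root $\sigma$,
again by descending induction on the height. The highest short root is the
midpoint of a string, so for it the assertion follows from (a),
(\ref{stringlift}) and (\ref{diff}). For any other $\sigma$, choose a simple root
$\alpha$ with $(\sigma,\alpha)<0$. If $\alpha$ is short, apply Lemmas
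\ref{filter} and \ref{reflect} (1) to $\eta_{s_\alpha\sigma}$. If $\alpha$ is
long, then $X=\{\alpha,\alpha+\sigma,\alpha+2\sigma\}$ is a string with midpoint
$s_\alpha\sigma$. By (\ref{stringlift}) and Lemmas \ref{filter} and
\ref{reflect} (2),
\[
\alpha\cdot s_\alpha\omega_X\in\Pi(\Lambda\cup J(\sigma)).
\]
Since $s_\alpha X=\{-\alpha,\sigma,\alpha+2\sigma\}$, this element is a nonzero
constant multiple of $\eta_\sigma-\eta_{\alpha+2\sigma}$. The root
$\alpha+2\sigma$ is long, so we conclude by (a).
\end{proof}

For a finitely generated graded module $B$ over $S$ or $\tS$, let
$\beta_{ij}=\dim{\rm Tor}_i(B,\R)_j$ and put
\[
m_r(B):=\sum_{i,j}(-1)^i\beta_{ij}\,j^r\qquad(r=0,1,2).
\]
These numbers are additive in exact sequences. They determine the numerator
$\sum(-1)^i\beta_{ij}t^j$ of the Hilbert series modulo $(1-t)^3$. So all three
vanish if and only if $B_\fp=0$ for every prime $\fp$ of height at most two. If
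$B$ has codimension two, then $m_2(B)$ is twice its multiplicity.

\begin{lemma}\label{moments}
For $r=0,1,2$, the number $m_r(M_b(bh))$ is independent of $b\in\Z$.
\end{lemma}

\begin{proof}
We first recall why, for $b\ge1$, $m_r(M_b)$ is the $r$-th power sum of the roots
of the characteristic polynomial $\chi(\A^{[2-b,b]},t)$. Let $a_1,\dots,a_p$ be
linear forms defining the hyperplanes of the cone. There is an exact sequence
\[
0\to M_b\oplus\tS(-1)\to\Der_{\tS}\to\bigoplus_{i=1}^p\tS/(a_i)\to C\to0,
\]
and $C$ is supported on the flats of codimension two. Let $Z$ be such a flat,
lying in $p_Z$ hyperplanes. The length of $C$ along $Z$ is $\binom{p_Z-1}{2}$. This
follows from the same sequence for $p_Z$ concurrent lines in a plane, whose
exponents are $1$ and $p_Z-1$. Using $\sum_Zp_Z(p_Z-1)=p(p-1)$, we obtain
$m_1(M_b)+1=p$ and
\[
m_2(M_b)+1=p+\sum_Z(p_Z-1)(p_Z-2)=p^2-2\sum_Z(p_Z-1).
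\]
The right hand sides are the first two power sums of the roots of the
characteristic polynomial of the cone, which is $(t-1)\chi(\A^{[2-b,b]},t)$.

Let $\lambda_1,\dots,\lambda_\ell$ be the roots of $\chi(\A^{[1,1]},t)$. Yoshinaga
\cite{yos4} proved the shift formula
\[
\chi(\A^{[2-b,b]},t)=\chi(\A^{[1,1]},t-(b-1)h)\qquad(b\ge1).
\]
Hence $m_r(M_b(bh))=\sum_i(\lambda_i-h)^r$ for $b\ge1$. A reflexive module $B$ is
locally free in codimension two, so $m_r(B^*)=(-1)^rm_r(B)$. This gives
$m_r(M_b(bh))=\sum_i(-\lambda_i)^r$ for $b\le0$. The two expressions agree for
$r\le2$, because $\sum_i\lambda_i=n=\ell h/2$.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorems \ref{main1} and \ref{main2}}.
Put $N'=\pi(M_b)$, so that $N'\simeq(M_b/zM_b)(bh)$. Since $z$ is a nonzerodivisor
on $M_b$, the graded Betti numbers of $N'$ over $S$ are those of $M_b(bh)$ over
$\tS$. By Lemma \ref{moments} and Proposition \ref{linial},
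\[
m_r(N')=m_r(M_b(bh))=m_r(M_0)=m_r(N)\qquad(r=0,1,2).
\]
We have $N\subset N'$ by Proposition \ref{lift}. It follows that $N_\fq=N'_\fq$
for every prime $\fq$ of height at most two. At all other primes
${\rm depth}\,N_\fq\ge2$ by Proposition \ref{linial}. The module
$N'\subset\Der_K$ is torsion-free, so Lemma \ref{depth} gives $N'=N$. This is
Theorem \ref{main1}.

Thus $M_b(bh)$ and $M_0$ have the same graded Betti numbers, and the resolution
in Theorem \ref{main2} follows from Proposition \ref{linial}. For $k=2$ and
$b=j+2$, part (i) of Conjecture \ref{conj} compares $M_b$ with $M_{b+1}(h)$, and
part (ii) compares $M_b$ with $M_{1-b}((1-2b)h)$. All three modules have the
Betti numbers of $M_0(-bh)$. Finally, $v>0$ for every $\Phi$, while $u>0$ only
for $F_4$. So the projective dimension of $M_b$ is two in type $F_4$ and one in
all other types.
\begin{flushright}
$\square$
\end{flushright}

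\begin{thebibliography}{99}

\bibitem{abe} T. Abe, A generalized logarithmic module and duality of Coxeter
multiarrangements, arXiv:0807.2552.

\bibitem{af} T. Abe and D. Faenzi, On the projective dimension of some
deformations of Weyl arrangements, arXiv:2601.10466.

\bibitem{afv} T. Abe, D. Faenzi and J. Vall\`es, Logarithmic bundles of deformed
Weyl arrangements of type $A_2$, Bull. Soc. Math. France 144 (2016);
arXiv:1405.0998.

\bibitem{at} T. Abe and H. Terao, Simple-root bases for Shi arrangements,
J. Algebra 422 (2015), 89--104.

\bibitem{ay} T. Abe and M. Yoshinaga, Coxeter multiarrangements with
quasi-constant multiplicities, J. Algebra 322 (2009), 2839--2847.

\bibitem{bou} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6,
Hermann, Paris, 1968.

\bibitem{bt} K. Brandt and H. Terao, Free arrangements and relation spaces,
Discrete Comput. Geom. 12 (1994), 49--63.

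\bibitem{dem} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl
et torsion, Invent. Math. 21 (1973), 287--301.

\bibitem{dol} I. Dolgachev, Logarithmic sheaves attached to arrangements of
hyperplanes, J. Math. Kyoto Univ. 47 (2007), 35--64.

\bibitem{lus} G. Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{sai} K. Saito, On a linear structure of the quotient variety by a finite
reflexion group, Publ. Res. Inst. Math. Sci. 29 (1993), 535--579.

\bibitem{suy} D. Suyama, Uniform operator formulas for bases of extended Catalan
and Shi arrangements, arXiv:2612.05676.

\bibitem{ter1} H. Terao, Multiderivations of Coxeter arrangements,
Invent. Math. 148 (2002), 659--674.

\bibitem{ter2} H. Terao, Bases of the contact-order filtration of derivations of
Coxeter arrangements, Proc. Amer. Math. Soc. 133 (2005), 2029--2034.

\bibitem{yos1} M. Yoshinaga, The primitive derivation and freeness of
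multi-Coxeter arrangements, Proc. Japan Acad. Ser. A 78 (2002), 116--119.

\bibitem{yos2} M. Yoshinaga, Characterization of a free arrangement and
conjecture of Edelman and Reiner, Invent. Math. 157 (2004), 449--454.

\bibitem{yos3} M. Yoshinaga, Freeness of hyperplane arrangements and related
topics, Ann. Fac. Sci. Toulouse Math. 23 (2014), 483--512.

\bibitem{yos4} M. Yoshinaga, Worpitzky partitions for root systems and
characteristic quasi-polynomials, Tohoku Math. J. 70 (2018), 39--63.

\end{thebibliography}

\end{document}
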